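\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\Q}{\mathbf{Q}}\newcommand{\Z}{\mathbf{Z}}\newcommand{\D}{\mathbf{D}}
\newcommand{\bT}{\mathbb{T}}\newcommand{\bV}{\mathbb{V}}
\newcommand{\bW}{\mathbb{W}}\newcommand{\bD}{\mathbb{D}}
\newcommand{\cE}{\mathcal{E}}\newcommand{\cO}{\mathcal{O}}\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}\newcommand{\cY}{\mathcal{Y}}\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cris}{\mathrm{cris}}\newcommand{\dR}{\mathrm{dR}}\newcommand{\dif}{\mathrm{dif}}
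\DeclareMathOperator{\Fil}{Fil}\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\Iw}{Iw}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\loc}{loc}

\title{Bloch--Kato Selmer groups and the small Siegel eigencurve
at Saito--Kurokawa points of arbitrary slope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract.}
Let $f$ be a newform on $\Gamma_0(N)$ of weight at least $4$ and sign $-1$, and let $p$ be an odd prime. The Saito--Kurokawa lift of $f$ gives a point on the small Siegel parabolic eigencurve. We embed the tangent space at this point into the central Bloch--Kato Selmer group of $f$, and show that the differential of the weight map becomes a non-zero multiple of the $p$-adic logarithm. In particular, the eigencurve is smooth there if the Selmer group has dimension one, and it is then \'etale over the weight space exactly when the logarithm does not vanish. Nothing is assumed on the level, the slope or the residual representation of $f$. We also show that every family through the point is of general type, which answers a question of Manji--Th{\o}gersen--Wu.

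\tableofcontents

\section{Introduction}

\subsection{Background}
Since Ribet's proof of the converse to Herbrand's theorem, a standard way to construct a Selmer class has been to deform a reducible Galois representation into irreducible ones. For a self-dual motive of sign $-1$, a non-tempered automorphic form supplies the reducible representation. Skinner--Urban (\cite{SU}) used the Saito--Kurokawa lift in this way to produce a Selmer class for an ordinary elliptic cuspform.

Bella\"iche--Chenevier (\cite{BC}) turned the method into a statement about geometry. For unitary groups, they bounded the tangent space of the eigenvariety at a non-tempered point by a quadratic function of the dimension of a Selmer group. Berger--Betina (\cite{BB}) then studied the Siegel eigenvariety at Saito--Kurokawa lifts of ordinary forms, and proved smoothness when the Selmer group is a line, under further hypotheses. These works all require finite slope at $p$.

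Manji--Th{\o}gersen--Wu (\cite{MTW}) observed that the Saito--Kurokawa lift of an \emph{infinite-slope} form still moves in a one-parameter family, namely the small Siegel parabolic eigenvariety. Let $t$ be the dimension of its tangent space at such a point, and let $d$ be the dimension of the Selmer group. Their Theorem 1.3.2 reads
\[
 t\le \tfrac12(d+1)(3d+2)+1 .
\]
It assumes a hypothesis on local-global compatibility at $p$. It also assumes that the level is a power of $p$, that the residual representation is absolutely irreducible, and that the form is not a limit of finite-slope forms. They ask whether a family of general type passes through the point for more general levels (\cite[Remark 7.2.4]{MTW}), and they propose the local geometry as a subject for further study (\cite[Remark 1.3.4]{MTW}).

We show that the relation between the two spaces is linear: a tangent vector is itself a Selmer class. None of the hypotheses above is needed.

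\subsection{Saito--Kurokawa points and Bloch--Kato Selmer groups}
Let $k\ge 3$, and let $f$ be a cuspidal newform of weight $2k-2$, level $\Gamma_0(N)$ and sign $-1$. Let $p$ be any odd prime and put $V=\rho_f(k-1)$. Let $\cE$ be the reduced cuspidal small Siegel eigencurve of parallel weight. Its tame level is paramodular, equal to the prime-to-$p$ part of $N$, and it is formed with the spherical Hecke operators and the Siegel operator $U$ at $p$. The Saito--Kurokawa lift of $f$ defines a point $x\in\cE$ with $U(x)=p^{k-1}$ (Sect.~\ref{ss:SK}). Write $\kappa$ for the weight near $x$, and
\[
 \log: H^1_f(\Q,V)\xrightarrow{\ \loc_p\ }H^1_f(\Q_p,V)\cong \D_{\dR}(V)/\Fil^0
\]
for the Bloch--Kato logarithm. Its target is one-dimensional.

\begin{Theorem}[Theorem \ref{thm:irr} and Theorem \ref{thm:main}]\label{thm:intro}
Keep the notation above.
\begin{enumerate}
\item[(i)] On a punctured neighbourhood of $x$, the four-dimensional Galois representations are absolutely irreducible. Hence the classical points of that neighbourhood are of general type.
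\item[(ii)] There is an injective linear map
\[
 \beta: T_x\cE\hookrightarrow H^1_f(\Q,V).
\]
\item[(iii)] There is a basis $\omega$ of $\Fil^0\D_{\dR}(V)$ such that
\[
 d\kappa(\xi)=\langle\omega,\log\beta(\xi)\rangle\qquad\text{for all }\xi\in T_x\cE .
\]
\end{enumerate}
\end{Theorem}

\begin{Corollary}[Corollary \ref{cor:geom} and Corollary \ref{cor:small}]
We have $1\le t\le d$. If $d=1$, then $\cE$ is smooth at $x$, and it is \'etale over the weight space at $x$ if and only if $\loc_p$ is non-zero on $H^1_f(\Q,V)$. If $p\le7$ and $N$ is a power of $p$, then $\cE$ is \'etale at $x$.
\end{Corollary}

The proof rests on a feature of parallel weight. After the self-dual twist, the Hodge--Tate weights along $\cE$ are $1-\kappa,-1,0,\kappa-2$. The middle two do not move, so the de Rham condition between them survives $p$-adic interpolation. This excludes extensions of $\Q_p(1)$ by $\Q_p$, and the Galois determinant then comes from a free symplectic module over the local ring, even if $x$ is singular. It also forces Fontaine's operator on this module to be the symmetric product of a crystalline period and a generator of the Hodge line. Both (ii) and (iii) are read off from that formula.

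\begin{Remark}
Generalised matrix algebras, and the length argument of Lemma \ref{lem:descent}, are due to Bella\"iche--Chenevier. The use of Kato's theorem for $V(-1)$ follows \cite{SU,BB,MTW}. Describing an eigenvariety through Fontaine's operator and two flags is the idea behind the local models of Breuil--Hellmann--Schraen (\cite{BHS}) and Breuil--Ding (\cite{BD}). Those models concern generic points, which $x$ is not. The inequality $d\ge1$ is already known when the residual representation is irreducible, by Nekov\'a\v{r}'s parity theorem (\cite{Nek}; see also \cite{BKNO}).
\end{Remark}

\begin{Remark}
Theorem \ref{thm:intro} falls short of the statement one would like, namely that $\beta$ is always bijective. We obtain this only when $d=1$. In general it would need a modularity theorem for the deformations of a reducible representation, which we do not prove. So our results give no upper bound for $d$ in terms of $\cE$, and they do not compare $d$ with the order of vanishing of $L(f,s)$.
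\end{Remark}

\subsection{Organisation of the paper}
Sect.~\ref{s:prelim} collects what we need from $p$-adic Hodge theory and Galois cohomology. In Sect.~\ref{s:curve} we construct the point $x$ and prove Theorem \ref{thm:intro}(i). In Sect.~\ref{s:lattice} we construct the symplectic representation over the local ring and compute its Fontaine operator. Sect.~\ref{s:Selmer} contains the proofs of (ii), (iii) and the corollaries.

\subsection*{Conventions}
\begin{itemize}
\item $G$ is the Galois group of the maximal extension of $\Q$ unramified outside $Np\infty$, and $I_\ell$ is an inertia group at $\ell$. Frobenius elements are geometric.
\item The cyclotomic character $\chi$ has Hodge--Tate weight $-1$. The representation $\rho_f$ has weights $0,2k-3$. Thus $V$ is absolutely irreducible, with determinant $\chi$ and weights $1-k,k-2$.
\item All rigid spaces and representations are taken over a finite extension $L$ of $\Q_p$, which we enlarge when necessary.
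\item A \emph{smooth curve} is a smooth connected affinoid of dimension one. Its ring of functions is a Dedekind domain.
\end{itemize}

\section{Preliminaries on Galois representations}\label{s:prelim}
This section proves two interpolation lemmas over smooth curves and lists the Selmer groups that are known to vanish.

\subsection{Almost de Rham representations}
Let $W$ be a finite-dimensional $L$-representation of $\Gal_{\Q_p}$ whose Hodge--Tate--Sen weights are integers. Write $\D(W)$ for Fontaine's module $\D_{\mathrm{pdR}}(W)$. It has the following properties (\cite[\S\S3--4]{Fon}; see also \cite[\S\S3.1--3.2]{BHS}).
\begin{enumerate}
\item[(D1)] $\D$ is an exact tensor functor preserving dimensions. It has a decreasing filtration by exact subfunctors, compatible with tensor products, whose jumps are the weights of $W$.
\item[(D2)] $\D(W)$ has a functorial nilpotent endomorphism $\nu$, which preserves the filtration and acts as a derivation on tensor products. Its kernel is $\D_{\dR}(W)$.
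\item[(D3)] Let $\nabla$ be the infinitesimal action of $\Gamma$ on $\D^+_{\dif}(W)$, and let $\mathbf t$ be Fontaine's period of $\chi$. After extending scalars to $\Q_p(\zeta_{p^m})$ for large $m$, the space $\Fil^i\D(W)/\Fil^j\D(W)$ is the generalised kernel of $\nabla$ on $\mathbf t^i\D_{\dif}^+(W)/\mathbf t^j\D_{\dif}^+(W)$. We normalise $\nu$ so that it corresponds to $\nabla$.
\end{enumerate}
If $W$ is free over an artinian local $L$-algebra, exactness shows that $\D(W)$ and its graded pieces are free and commute with base change.

\begin{Definition}
We say that $W$ is \textbf{de Rham in the middle} if $\nu$ acts as zero on $\Fil^{-1}\D(W)/\Fil^1\D(W)$.
\end{Definition}

By (D1), this property passes to direct sums and subquotients.

\subsection{Families over curves}
Let $\cY$ be a smooth curve, let $y\in\cY(L)$, and let $\bW$ be a finite projective $\cO(\cY)$-module with a continuous action of $\Gal_{\Q_p}$. The Sen polynomial of $\bW$ and the modules $\D^+_{\dif}(\bW)$ and $\D^\dagger_{\mathrm{rig}}(\bW)$ are defined and commute with base change (\cite{BeC,Bel,KPX}). The first lemma goes back to Kisin (\cite{Kis}).

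\begin{Lemma}\label{lem:period}
Let $U\in\cO(\cY)^\times$. Suppose that $\Fil^0\D_{\cris}(\bW_z)^{\varphi=U(z)}\ne0$ for infinitely many points $z$. Then $\dim_L\D_{\cris}(\bW/\fm_y^n\bW)^{\varphi=U}\ge n$ for all $n\ge1$.
\end{Lemma}
\begin{proof}
Let $\delta$ be the unramified character of $\Q_p^\times$ with $\delta(p)=U$. By \cite[Theorems 4.4.3 and 4.4.5]{KPX}, the cohomology of $\D^\dagger_{\mathrm{rig}}(\bW)(\delta^{-1})$ is computed, compatibly with base change, by a complex $C^0\to C^1\to C^2$ of finite projective $\cO(\cY)$-modules. Over an artinian quotient of $\cO(\cY)$, its $H^0$ is $\Fil^0\D_{\cris}^{\varphi=U}$ of the corresponding representation.

So $C^0\to C^1$ fails to be injective on infinitely many fibres. Its kernel is therefore non-zero. It is saturated, hence a direct summand of $C^0$. Now reduce it modulo $\fm_y^n$.
\end{proof}

\begin{Lemma}\label{lem:middle}
Suppose that $\bW$ has rank $4$ and weights $1-\kappa,-1,0,\kappa-2$, where $\kappa\in\cO(\cY)$ and $\kappa(y)=k$. Suppose that $\bW_z$ is de Rham for infinitely many $z$. Then $\bW/\fm_y^n\bW$ is de Rham in the middle for all $n$.
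\end{Lemma}
\begin{proof}
For large $m$, the module $\mathcal N=\mathbf t^{-1}\D^+_{\dif}(\bW)/\mathbf t\,\D^+_{\dif}(\bW)$ is projective of rank $8$ over $\cO(\cY)\otimes\Q_p(\zeta_{p^m})$. The characteristic polynomial of $\nabla$ on it has the roots $i-h$, where $i\in\{-1,0\}$ and $h$ runs over the weights. It is therefore $X^2Q(X)$ with $Q(0)=\pm(\kappa-1)^2(\kappa-2)^2$.

At a de Rham point, $\nabla$ is semisimple on $\mathcal N_z$, so $\nabla Q(\nabla)$ vanishes there. Hence $\nabla Q(\nabla)=0$ on $\mathcal N$. Since $k\ge3$, $Q(0)$ is a unit at $y$. Thus $Q(\nabla)$ is invertible on the generalised kernel of $\nabla$ in $\mathcal N/\fm_y^n\mathcal N$, and $\nabla$ vanishes on that space. Apply (D3).
\end{proof}

\subsection{Vanishing of auxiliary Selmer groups}

\begin{Proposition}\label{prop:vanish}
The following statements hold.
\begin{enumerate}
\item[(i)] $\D_{\cris}(V)^{\varphi=1}=0$, and $H^1(\Q_\ell,V)=0$ for $\ell\neq p$.
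\item[(ii)] $H^1_f(\Q,L(1))=0$.
\item[(iii)] If $W$ is one of $L$, $L(-1)$, $V(-1)$, $\ad^0V$, then no non-zero class in $H^1(G,W)$ is de Rham at $p$.
\item[(iv)] $\dim H^1(G,V(-1))\le1$.
\end{enumerate}
\end{Proposition}
\begin{proof}
By Deligne, Carayol and Saito (\cite{Sai}), the Weil--Deligne representation of $V$ is pure of weight $-1$ at every prime. In a pure representation of negative weight, $1$ is not a Frobenius eigenvalue on the kernel of the monodromy operator. With local duality and the local Euler characteristic formula, this gives (i). Part (ii) is Kummer theory, as $\Z^\times$ is finite.

In (iii), $W^\vee(1)$ is pure of negative weight. So every class is unramified away from $p$, and $H^1_g(\Q_p,W)=H^1_f(\Q_p,W)$ (\cite[\S3]{BK}). It remains to see that $H^1_f(\Q,W)=0$.
\begin{itemize}
\item For $W=L$, this is class field theory.
\item For $W=L(-1)$, the classes are locally trivial. They vanish by Poitou--Tate duality, because $H^2(G,L(2))=0$ by the finiteness of $K_2(\Z[1/Np])$ (\cite{Tat}).
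\item For $W=V(-1)=\rho_f(k-2)$, we use \cite[Theorem 14.2(1)]{Kat}. It states that $H^1_f(\Q,\rho_g(j))=0$ for a newform $g$ of weight $w$ and $1\le j\le w-1$, $j\ne w/2$.
\item For $W=\ad^0V$ and $f$ without CM, this is \cite[Theorem 5.4]{NT}. If $f$ has CM, then $\ad^0V=\eta\oplus\rho_g(2k-3)$, with $\eta$ quadratic and $g$ a CM newform of weight $4k-5$. Apply the finiteness of the class number and Kato's theorem.
\end{itemize}

By (iii), the dual exponential embeds $H^1(G,V(-1))$ into $\Fil^0\D_{\dR}(V(-1))$. The weights of $V(-1)$ are $2-k<0$ and $k-1$, so this space is a line.
\end{proof}

\section{Families through Saito--Kurokawa points}\label{s:curve}
Here we place the Saito--Kurokawa lift on the eigencurve, establish the local properties of the nearby classical points, and prove that their Galois representations are irreducible.

\subsection{Siegel cuspforms and the operator $U$}\label{ss:U}
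Put $r=\max(1,v_p(N))$. Let $\Iw_r\subset\GSp_4(\Z_p)$ be the group of matrices that are upper triangular modulo $p^r$. We work at the level
\[
 K=\Iw_r\times\prod_{\ell\ne p}K^{\mathrm{par}}(\ell^{v_\ell(N)}),
\]
where $K^{\mathrm{par}}$ is the paramodular group. The operator $U$ acts on Fourier coefficients by $a(T)\mapsto a(pT)$.

Let $\Pi$ be a cuspidal automorphic representation with trivial central character, holomorphic of parallel weight $\kappa\ge3$. It has a semisimple Galois representation $\rho_\Pi$ with values in $\GSp_4$ and multiplier $\chi^{3-2\kappa}$. We use the following facts (\cite[Theorem 2.7.1]{BCGP}, \cite[\S3]{Mok}).
\begin{itemize}
\item $\rho_\Pi$ is de Rham at $p$ with weights $0,\kappa-2,\kappa-1,2\kappa-3$.
\item At every prime $\ell$, including $p$, its Weil--Deligne representation agrees up to semisimplification with the parameter of $\Pi_\ell$ from \cite{GT}, twisted so that Frobenius is multiplied by $\ell^{\kappa-3/2}$.
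\item If $\rho_\Pi$ is irreducible in dimension four, then $\Pi$ is of general type, and for $\ell\neq p$ the monodromy operators agree too.
\end{itemize}

Write the Siegel Levi subgroup as $\GL_2\times\GL_1$, the second factor being the similitude. Casselman's canonical lifting (\cite[\S4.1]{Cas}) identifies the part of $\Pi_p^{\Iw_r}$ on which $U$ is invertible with the $\Gamma_0(p^r)\times\Z_p^\times$-invariants of the normalised Jacquet module. The operator $U$ is $p^{\kappa-3}$ times the double coset of $s=\diag(p,p,1,1)$. This double coset has degree $p^3$, and the modulus character takes the value $p^{-3}$ at $s$. Let $\tau\otimes\mu$ be an irreducible constituent of the Jacquet module having non-zero invariants, and let $\omega_\tau$ be the central character of $\tau$. Then $\omega_\tau\mu$ is unramified, and the constituent contributes the eigenvalue
\begin{equation}\label{eq:U}
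 p^{\kappa-3/2}(\omega_\tau\mu)(p).
\end{equation}

The next lemma replaces Hypothesis 1 of \cite{MTW} in our argument.

\begin{Lemma}\label{lem:LGC}
Suppose that $U$ has an eigenvalue $a$ on $\Pi_p^{\Iw_r}$ with $v_p(a)=k-1$, and that $\kappa>4k$. Then $\D_{\cris}(\rho_\Pi)^{\varphi=a}\ne0$.
\end{Lemma}
\begin{proof}
Choose $\tau\otimes\mu$ giving $a$ in \eqref{eq:U}. Then $\Pi_p$ has the cuspidal support of $\tau\otimes\mu$, so its semisimplified parameter contains $\omega_\tau\mu$ (\cite[\S2.4]{RS}). Hence $\D_{\mathrm{st}}(\rho_\Pi)$ contains a $\varphi$-eigenvector with eigenvalue $a$.

Its iterates under the monodromy operator span a $(\varphi,N)$-submodule with Newton number at most $4(k-1)$. If this submodule had dimension at least two, its Hodge number would be at least $\kappa-2$. That contradicts weak admissibility, so the eigenvector is crystalline.
\end{proof}

\subsection{The Saito--Kurokawa point}\label{ss:SK}
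Let $\pi$ be the automorphic representation of $f$. As the sign is $-1$, there is a cuspidal Saito--Kurokawa lift $\Pi$, holomorphic of weight $k$, with the following local components (\cite{Sch05}, \cite[Theorem 5.3]{Sch20}). At each prime $\ell$, $\Pi_\ell$ is the Langlands quotient of $|\cdot|^{1/2}\pi_\ell\rtimes|\cdot|^{-1/2}$, and it has a vector fixed by $K^{\mathrm{par}}(\ell^{v_\ell(N)})$. Moreover $\rho_\Pi(k-1)=L\oplus V\oplus L(1)$.

The representation $\Pi_p$ embeds in $|\cdot|^{-1/2}\pi_p\rtimes|\cdot|^{1/2}$, so its Jacquet module maps onto $|\cdot|^{-1/2}\pi_p\otimes|\cdot|^{1/2}$. By \eqref{eq:U}, $U$ has the eigenvalue $p^{k-1}$ on $\Pi_p^{\Iw_r}$, whatever $\pi_p$ is.

Let $\cE$ be the reduced eigencurve of overconvergent cuspforms of level $K$ and parallel weight (\cite[Sect.~4.4, 4.5 and 7.2]{MTW}, following \cite{AIP}). As in \cite[Sect.~4.5]{MTW}, $U$ is the only operator at $p$ that we include. We recall two facts about it.
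\begin{itemize}
\item Over a small disc of weights around $k$, the $p$-adic powers of a lift of a power of the Hasse invariant trivialise the variation of the automorphic line bundle. The Banach module of cuspforms therefore commutes with specialisation, and the eigenform above gives a point $x\in\cE$.
\item Overconvergent eigenforms of integer weight $\kappa$ and slope less than $\kappa-3$ are classical (\cite{Pil}; see \cite[Sect.~4.4]{MTW}).
\end{itemize}
The eigenvariety construction then provides a connected reduced affinoid neighbourhood $\cX$ of $x$ with these properties.
\begin{enumerate}
\item[(E1)] $\kappa$ is a finite map from $\cX$ to a closed disc $\cU$ around $k$, surjective on every irreducible component.
\item[(E2)] $\cO(\cX)$ is generated over $\cO(\cU)$ by $U$ and the spherical Hecke operators, and $v_p(U)=k-1$ on $\cX$.
\item[(E3)] The points of large integer weight $\kappa\equiv k \pmod{p-1}$ are classical of level $K$. We call this set $\cZ$, and we require $\kappa>4k$ on it.
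\end{enumerate}
Nothing else about $\cE$ will be used.

Put $\sigma=\kappa-k$ and $\Psi=\chi^{k-1}\langle\chi\rangle^{\sigma}:G\to\cO(\cU)^\times$. For $z\in\cZ$ attached to $\Pi$, put $\rho_z=\rho_\Pi\otimes\Psi_z$. Its weights are the values at $z$ of
\begin{equation}\label{eq:weights}
 1-\kappa,\quad -1,\quad 0,\quad \kappa-2 .
\end{equation}
As in \cite[Proposition 7.5.4]{BC}, the traces of the $\rho_z$ interpolate to a continuous four-dimensional pseudocharacter $T:G\to\cO(\cX)$. It satisfies $T(g)=\chi(g)T(g^{-1})$, and at $x$ it is the trace of $L\oplus V\oplus L(1)$. By (E2), $\cO(\cX)$ is generated over $\cO(\cU)$ by $U$ and the values of $T$.

\begin{Lemma}\label{lem:conductor}
Let $z\in\cZ$ with $\rho_z$ absolutely irreducible, and let $\ell\ne p$. Then $\dim\rho_z^{I_\ell}\ge2+\dim V^{I_\ell}$.
\end{Lemma}
\begin{proof}
For $g\in I_\ell$, Grothendieck's monodromy theorem shows that all values of $T(g)$ on $\cX$ are sums of roots of unity. A function on $\cX$ with countably many values is constant. So $\rho_z|_{I_\ell}$ has the same semisimplification as $L^2\oplus V$. In particular, $\rho_z$ and $V$ have the same Swan conductor.

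A supercuspidal representation with a paramodular vector is generic (\cite[Theorem 7.5.2]{RS}). Its parameter is then a sum of irreducible representations of the Weil group of dimension at least two (\cite{GT}), and these have no inertia invariants. So $\Pi_\ell$ is not supercuspidal. For a non-supercuspidal representation with paramodular vectors, the minimal paramodular level is the conductor of the parameter (\cite[Theorem 7.5.9]{RS}).

Thus the conductor of $\rho_z$ at $\ell$ is at most $v_\ell(N)$, which is the conductor of $V$. Subtracting Swan conductors gives $4-\dim\rho_z^{I_\ell}\le2-\dim V^{I_\ell}$.
\end{proof}

\subsection{Irreducibility}\label{ss:irr}
Let $\bT=\cO_{\cE,x}$, with maximal ideal $\fm$. It is a reduced henselian noetherian local ring of dimension one.

For each branch of $\cX$ at $x$, normalisation and \cite[Lemma 7.8.11]{BC} give a smooth curve $\cY$, a point $y\in\cY(L)$, a non-constant map $(\cY,y)\to(\cX,x)$ onto that branch, and a free $\cO(\cY)$-module $\bW$ of rank $4$ with a continuous $G$-action of trace $T$. We call $(\cY,y,\bW)$ a \emph{branch} as well. The map
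\[
 \bT\to\textstyle\prod\cO_{\cY,y}
\]
to the product over the branches is finite and injective. The points of $\cY$ above $\cZ$ accumulate at $y$. So the weights of $\bW$ are the functions \eqref{eq:weights}.

\begin{Theorem}\label{thm:irr}
On every branch, the generic fibre of $\bW$ is absolutely irreducible. Consequently, so are the Galois representations on a punctured neighbourhood of $x$.
\end{Theorem}
\begin{proof}
Suppose not. After replacing $\cY$ by a finite cover, $\bW$ has a non-trivial $G$-stable filtration whose graded pieces are projective and generically absolutely irreducible. Their fibres at $y$ share out the constituents $L$, $V$, $L(1)$. Let $\bW_0$ be the piece that receives $V$.

The operation $W\mapsto W^\vee(1)$ permutes the generic fibres of the pieces. It fixes $V$ and exchanges $L$ with $L(1)$. So it fixes $\bW_0$, which must then receive both characters or neither. As $\bW_0$ has rank less than $4$, its fibre at $y$ is $V$.

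The functions \eqref{eq:weights} take distinct values at $y$, since $k\ge3$. So $\bW_0$ has weights $1-\kappa,\kappa-2$, and the other pieces have weights in $\{-1,0\}$. Take $z$ above $\cZ$ at which all pieces have irreducible fibres; this excludes finitely many points. After twisting by $\Psi_z^{-1}$, the other pieces have weights at least $\kappa(z)-2>k-1$. By weak admissibility they have no crystalline eigenvalue of valuation $k-1$. The period of Lemma \ref{lem:LGC} therefore belongs to $\bW_{0,z}\otimes\Psi_z^{-1}$. It lies in $\Fil^0$, as the weights are non-negative.

Lemma \ref{lem:period} now gives $\D_{\cris}(\rho_f)^{\varphi=p^{k-1}}\neq0$, contradicting Proposition \ref{prop:vanish}(i). The last assertion follows because a generically absolutely irreducible family over a smooth curve has only finitely many reducible fibres.
\end{proof}

\begin{Remark}
The curve in \cite[Sect.~7]{MTW} also includes the Klingen operator. It is finite over $\cE$, so the theorem holds for it too. This answers the question in \cite[Remark 7.2.4]{MTW}.
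\end{Remark}

\section{A symplectic Galois representation over the local ring}\label{s:lattice}
At a reducible point, a pseudocharacter need not be the trace of a representation on a free module. In this section we show that ours is, and we determine the local structure of that representation.

\subsection{Generalised matrix algebras}
Put $\rho_1=L$, $\rho_2=V$, $\rho_3=L(1)$, and let $F$ be the total ring of fractions of $\bT$. By \cite[Theorem 1.4.4]{BC} and Theorem \ref{thm:irr},
\[
 A:=\bT[G]/\ker T=
 \begin{pmatrix}
 \bT& M_{1\times2}(A_{12})&A_{13}\\
 M_{2\times1}(A_{21})&M_2(\bT)&M_{2\times1}(A_{23})\\
 A_{31}&M_{1\times2}(A_{32})&\bT
 \end{pmatrix}\subset M_4(F).
\]
Here the $A_{ij}\subset F$ are finitely generated $\bT$-modules with $A_{ij}F=F$. For $\{i,j,l\}=\{1,2,3\}$, they satisfy $A_{il}A_{lj}\subset A_{ij}$ and $A_{ij}A_{ji}\subset\fm$. By \cite[Theorem 1.5.5 and Proposition 1.5.10]{BC}, there are injections
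\begin{equation}\label{eq:ext}
 \Hom_{\bT}(A_{ij}/A_{il}A_{lj},L)\hookrightarrow\Ext^1_G(\rho_j,\rho_i),
\end{equation}
and the extensions in their images are $A$-modules.

\begin{Lemma}\label{lem:Amod}
Every $A$-module of finite length is de Rham in the middle at $p$.
\end{Lemma}
\begin{proof}
Such a module is a quotient of a sum of copies of $A/\fm^nA$ for some $n$. By Theorem \ref{thm:irr}, $A$ embeds in $\prod\mathrm{End}(\bW\otimes\cO_{\cY,y})$, which is finite over $\bT$. By the Artin--Rees lemma, $A/\fm^nA$ is then a subquotient of $\prod(\bW/\fm_y^{n'}\bW)^4$ for large $n'$. Again by Theorem \ref{thm:irr}, we have $\bW_z\cong\rho_z$ for all but finitely many $z$ above $\cZ$. So Lemma \ref{lem:middle} applies.
\end{proof}

\begin{Proposition}\label{prop:lattice}
There is a free $\bT$-module $\bV$ of rank $4$ with a $G$-action of trace $T$, such that:
\begin{enumerate}
\item[(i)] $\overline\bV=\bV/\fm\bV$ has a unique composition series, with socle $L$, middle term $V$ and top $L(1)$;
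\item[(ii)] $\bV$ carries a perfect alternating $G$-equivariant pairing with values in $\bT(1)$;
\item[(iii)] $\overline\bV$ is not de Rham at $p$.
\end{enumerate}
\end{Proposition}
\begin{proof}
\textbf{Step 1.} We have $A_{13}=A_{12}A_{23}$.

Otherwise \eqref{eq:ext} gives a non-split extension $0\to L\to E\to L(1)\to0$ which is an $A$-module. Its weights are $-1$ and $0$, so Lemma \ref{lem:Amod} says that $\nu=0$ on $\D(E)$. Thus $E$ is de Rham, contradicting Proposition \ref{prop:vanish}(iii) for $L(-1)$.

\textbf{Step 2.} Construction of $\bV$.

By Step 1, $A_{13}A_{32}\subset\fm A_{12}$ and $A_{21}A_{13}\subset\fm A_{23}$. So \eqref{eq:ext} embeds both $\Hom_\bT(A_{12},L)$ and $\Hom_\bT(A_{23},L)$ into $H^1(G,V(-1))$. By Proposition \ref{prop:vanish}(iv) and Nakayama's lemma, $A_{12}$ and $A_{23}$ are cyclic, and their generators are units of $F$. Conjugating by a block scalar matrix, we may assume that
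\[
 A_{12}=A_{23}=A_{13}=\bT .
\]
Then $A_{21},A_{32},A_{31}\subset\fm$. So $A$ acts on $\bV=\bT^4$, and its image in $M_4(L)$ is the full block upper triangular algebra. This proves (i). The three-dimensional subrepresentation of $\overline\bV$ is non-split, so Proposition \ref{prop:vanish}(iii) for $V(-1)$ gives (iii).

\textbf{Step 3.} The pairing.

Let $\varepsilon=\diag(0,0,0,1)\in A$, so that $\bV=A\varepsilon$. The representation $\bV'=\bV^\vee(1)$ has trace $T$. It is therefore isomorphic to $\bV$ over $F$, and so it is an $A$-module. Hence $\Hom_G(\bV,\bV')=\varepsilon\bV'$, which is free of rank $T(\varepsilon)=1$.

By (i), $\bV'/\fm\bV'$ has a unique simple quotient, namely $L(1)$, on which $\varepsilon$ acts as the identity. A generator of $\varepsilon\bV'$ thus generates $\bV'$ over $A$, and gives an isomorphism $\bV\cong\bV'$. Transposition multiplies the resulting pairing by a unit of square $1$, that is, by $\pm1$. The pairing induces a perfect invariant pairing on the subquotient $V$. That one is alternating, because $V$ is absolutely irreducible of determinant $\chi$. So the sign is $-1$.
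\end{proof}

On each branch, $\bV\otimes\cO_{\cY,y}$ and $\bW\otimes\cO_{\cY,y}$ are stable lattices in isomorphic representations. We modify $\bW$ at $y$, and shrink $\cY$, so that they are equal.

\subsection{Periods and inertia invariants}
The following is the argument of \cite[\S3.2]{BC}.

\begin{Lemma}\label{lem:descent}
Let $P$ be a left exact additive functor from $\bT$-modules of finite length to finite-dimensional $L$-vector spaces, and put $c=\dim P(L)$. Suppose that $\dim P(\cO_{\cY,y}/\fm_y^n)\ge cn$ for every branch and every $n$. Then $P(\bT/J)\to P(\bT/J')$ is surjective for all ideals $J\subset J'$ of finite colength.
\end{Lemma}
\begin{proof}
Left exactness gives $\dim P(M)\le c\dim M$ for all $M$. Suppose that equality holds for $M$, and let $0\to M'\to M\to M''\to0$ be exact. Counting dimensions shows that equality holds for $M'$ and $M''$, and that $P(M)\to P(M'')$ is onto. By the Artin--Rees lemma, $\bT/J$ is a subquotient of $\prod\cO_{\cY,y}/\fm_y^n$ for large $n$, and equality holds for this product.
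\end{proof}

\begin{Proposition}\label{prop:lift}
Let $J\subset J'\subset\fm$ be ideals of finite colength.
\begin{enumerate}
\item[(i)] For $\ell\ne p$, the map $(\bV/J\bV)^{I_\ell}\to\overline\bV^{I_\ell}$ is surjective.
\item[(ii)] Put $P(M)=\D_{\cris}(\bV\otimes\Psi^{-1}\otimes_\bT M)^{\varphi=U}$. Then $P(L)$ is the line coming from the socle of $\overline\bV$, and $P(\bT/J)\to P(\bT/J')$ is surjective.
\end{enumerate}
\end{Proposition}
\begin{proof}
(i) The composition series gives $\dim\overline\bV^{I_\ell}\le2+\dim V^{I_\ell}$. On a branch, $\bW^{I_\ell}$ is a direct summand, cut out by finitely many operators $g-1$. Its rank is the dimension of their common kernel in almost all fibres. By Lemma \ref{lem:conductor}, this is at least $2+\dim V^{I_\ell}$. Apply Lemma \ref{lem:descent} to $M\mapsto(\bV\otimes M)^{I_\ell}$.

(ii) The socle contributes the line $\D_{\cris}(\chi^{1-k})$, on which $\varphi=p^{k-1}$. The other two constituents contribute nothing, by Proposition \ref{prop:vanish}(i). The hypothesis of Lemma \ref{lem:descent} follows from Lemmas \ref{lem:LGC} and \ref{lem:period}.
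\end{proof}

\subsection{Fontaine's operator}
Let $\widehat\bT$ be the completion of $\bT$ and put $\bD=\varprojlim_n\D(\bV/\fm^n\bV)$. It is free of rank $4$ over $\widehat\bT$, with graded pieces free of rank one in degrees $1-k,-1,0,k-2$. After choosing a basis of $\D(L(1))$, it has a perfect alternating pairing $\langle\cdot,\cdot\rangle$ for which $\nu$ is skew. Since $\Fil^0\D(L(1))=0$,
\begin{equation}\label{eq:orth}
 \langle\Fil^i\bD,\Fil^j\bD\rangle=0\qquad\text{if }i+j\ge0 .
\end{equation}

We single out two vectors of $\bD$. A bar denotes reduction modulo $\fm$.
\begin{itemize}
\item Let $v$ be a basis of $\Fil^1\bD$. By \eqref{eq:orth} and a comparison of ranks, $v^\perp=\Fil^{-1}\bD$.
\item By Proposition \ref{prop:lift}(ii), there is $e_{\cris}\in\varprojlim P(\bT/\fm^n)$ with non-zero reduction. Let $e\in\bD$ be its tensor product with a basis of $\varprojlim\D(\Psi\bmod\fm^n)$. By (D3), $\nu$ acts on the latter module by $\sigma$. So $\nu e=\sigma e$.
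\end{itemize}
The vector $\bar e$ spans $\D(L)\subset\D(\overline\bV)$, and $\Fil^1\D(L)=0$. Hence $e$ and $v$ are part of a basis of $\bD$.

\begin{Proposition}\label{prop:nu}
There is a unit $\lambda\in\widehat\bT^\times$ such that
\[
 \nu(a)=\lambda\bigl(\langle v,a\rangle e+\langle e,a\rangle v\bigr)\quad\text{for all }a\in\bD,
 \qquad\text{and}\qquad \sigma=\lambda\langle v,e\rangle .
\]
\end{Proposition}
\begin{proof}
By Lemma \ref{lem:Amod}, $\nu(v^\perp)\subset\widehat\bT v$. So the symmetric bilinear form $\langle\nu a,a'\rangle$ vanishes on $v^\perp\times v^\perp$. As $2$ is invertible, there is $w\in\bD$ with
\[
 \nu(a)=\langle v,a\rangle w+\langle w,a\rangle v .
\]
The relation $\nu e=\sigma e$ becomes
\begin{equation}\label{eq:eig}
 \langle v,e\rangle w+\langle w,e\rangle v=\sigma e .
\end{equation}
Write $w=\lambda e+\mu v+w'$, with $w'$ in a complement of the span of $e$ and $v$.

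The $e$-coordinate of \eqref{eq:eig} gives $\sigma=\lambda\langle v,e\rangle$. By (E1), $\sigma$ is not a zero-divisor in $\bT$, hence not in $\widehat\bT$. The same then holds for $\langle v,e\rangle$. The component of \eqref{eq:eig} in the complement gives $w'=0$. The $v$-coordinate gives $2\mu\langle v,e\rangle=0$, so $\mu=0$.

Finally, $\nu\not\equiv0\pmod\fm$ by Proposition \ref{prop:lattice}(iii). So $\lambda$ is a unit.
\end{proof}

\section{Bloch--Kato Selmer groups}\label{s:Selmer}
We now attach a Selmer class to each tangent vector and prove the main theorem.

\subsection{The Selmer class of a tangent vector}
View $\xi\in T_x\cE$ as a homomorphism $\bT\to L[\epsilon]$ with $\epsilon^2=0$, and put $\bV_\xi=\bV\otimes_\xi L[\epsilon]$. Fix a basis $u$ of the socle of $\overline\bV$. Then $u^\perp/Lu\cong V$, and we fix such an isomorphism. Rescale $e$ so that $\bar e$ corresponds to $u$.

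Let $E_\xi$ be the preimage of $Lu$ in $\bV_\xi$, divided by $L\epsilon u$. It is an extension
\[
 0\to\overline\bV/Lu\to E_\xi\to L\to0 .
\]
Let $\beta(\xi)\in H^1(G,\overline\bV/Lu)$ be its class. In matrix terms, the cocycle is the derivative along $\xi$ of the lower three entries of the first column. So $\beta$ is linear. Since $H^0(G,L(1))=0$, there is an exact sequence
\[
 0\to H^1(G,V)\to H^1(G,\overline\bV/Lu)\to H^1(G,L(1)).
\]

\begin{Proposition}\label{prop:selmer}
The class $\beta(\xi)$ lies in $H^1_f(\Q,V)$.
\end{Proposition}
\begin{proof}
By left exactness, the specialisation of $e_{\cris}$ along $\xi$ is a crystalline period of the preimage of $Lu$, twisted by $\Psi^{-1}$. The module $E_\xi$ is killed by $\epsilon$, so $\Psi$ and $U$ act on it through their values at $x$. Hence the image of $e$ in $\D(E_\xi)$ is an element of $\D_{\cris}(E_\xi)^{\varphi=1}$ lifting $1\in\D_{\cris}(L)$. By Proposition \ref{prop:lift}(i), $E_\xi$ splits over $I_\ell$ for every $\ell\ne p$.

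The image of $\beta(\xi)$ in $H^1(G,L(1))$ therefore lies in $H^1_f(\Q,L(1))=0$. So $\beta(\xi)$ is the class of an extension $0\to V\to E'_\xi\to L\to0$, with $E'_\xi\subset E_\xi$ and $E_\xi/E'_\xi\cong L(1)$. Since $\D_{\cris}(L(1))^{\varphi=1}=0$, the image of $e$ lies in $\D_{\cris}(E'_\xi)^{\varphi=1}$. Thus $\beta(\xi)$ is crystalline at $p$. There is no condition at the other primes, by Proposition \ref{prop:vanish}(i).
\end{proof}

\subsection{The weight map and the logarithm}
Let $E$ be an extension of $L$ by $V$ whose class lies in $H^1_f(\Q_p,V)$. By Proposition \ref{prop:vanish}(i), $1$ has a unique $\varphi$-invariant lift $e_\varphi\in\D_{\cris}(E)$. Choose also a lift $e_H\in\Fil^0\D_{\dR}(E)$. The logarithm of the class is $e_\varphi-e_H\in\D_{\dR}(V)/\Fil^0$. Up to sign, this map is the inverse of the Bloch--Kato exponential, so it is bijective (\cite[\S3]{BK}).

\begin{Theorem}\label{thm:main}
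The map $\beta:T_x\cE\to H^1_f(\Q,V)$ is injective. There is a basis $\omega$ of $\Fil^0\D_{\dR}(V)$ with $d\kappa(\xi)=\langle\omega,\log\beta(\xi)\rangle$ for all $\xi$.
\end{Theorem}
\begin{proof}
We keep the letters $e$ and $v$ for their images in $\D(\bV_\xi)$.

\textbf{Step 1.} The formula for $d\kappa$.

Since $\Fil^1\D(L(1))=0$, the vector $\bar v$ lies in $\D(u^\perp)$. Its image in $\D_{\dR}(V)$ is a basis of $\Fil^1=\Fil^0$. Let $\omega$ be this image multiplied by $\bar\lambda$.

Let $\widetilde E\subset\bV_\xi$ be the preimage of $E'_\xi$. It is an extension of $L$ by $\epsilon u^\perp$. By the proof of Proposition \ref{prop:selmer}, $e$ lies in $\D(\widetilde E)$ and maps to $e_\varphi\in\D(E'_\xi)$. By (D1), we can choose $\tilde e_H\in\Fil^0\D(\widetilde E)$ lifting $\bar e$. Then $e-\tilde e_H=\epsilon a$ with $a\in\D(u^\perp)$, and the image of $a$ in $\D_{\dR}(V)$ represents $\log\beta(\xi)$.

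By \eqref{eq:orth}, $\langle v,\tilde e_H\rangle=0$. Proposition \ref{prop:nu} now gives
\[
 \epsilon\,d\kappa(\xi)=\xi(\sigma)=\xi(\lambda)\langle v,\epsilon a\rangle=\epsilon\,\langle\omega,\log\beta(\xi)\rangle .
\]

\textbf{Step 2.} If $\beta(\xi)=0$, then $\kappa$ and $U$ are constant along $\xi$.

By Step 1, $\xi(\sigma)=0$. So $\Psi$ specialises to $\chi^{k-1}$, and $e\in\D_{\cris}(\bV_\xi)$ satisfies $\varphi e=p^{1-k}\xi(U)e$.

As $E_\xi$ splits, $u$ has a lift $\tilde u\in\bV_\xi$ such that $L[\epsilon]\tilde u$ is $G$-stable. Let $\psi$ be the character by which $G$ acts on it. The constituents of $\bV_\xi/L[\epsilon]\tilde u$ are $V$ and $L(1)$, and neither has the crystalline eigenvalue $1$. Since $(\varphi-1)^2e=0$, the vector $e$ lies in $\D_{\cris}(\psi)$, and it is a basis of $\D(\psi)$. So $\psi$ is crystalline. By Proposition \ref{prop:vanish}(iii) for $W=L$, $\psi$ is trivial. Hence $\varphi e=e$, that is, $\xi(U)=p^{k-1}$.

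\textbf{Step 3.} If $\beta(\xi)=0$, then $\xi=0$.

The module $\widetilde V=\tilde u^\perp/L[\epsilon]\tilde u$ is a deformation of $V$ with determinant $\chi$, and $\D(\widetilde V)=e^\perp/L[\epsilon]e$. For $a\in e^\perp$, Proposition \ref{prop:nu} gives $\nu(a)\in L[\epsilon]e$. So $\nu=0$ on $\D(\widetilde V)$, and $\widetilde V$ is de Rham. By Proposition \ref{prop:vanish}(iii) for $\ad^0V$, it is the trivial deformation.

Therefore $\xi\circ T=1+\operatorname{tr}V+\chi$ takes values in $L$. The maximal ideal of $\bT$ is generated by $\sigma$, $U-U(x)$ and the elements $T(g)-T(g)(x)$. All of them are killed by $\xi$, so $\xi=0$.
\end{proof}

\subsection{Local geometry}

\begin{Corollary}\label{cor:geom}
Let $t=\dim T_x\cE$ and $d=\dim H^1_f(\Q,V)$.
\begin{enumerate}
\item[(i)] We have $1\le t\le d$.
\item[(ii)] The tangent space at $x$ of the fibre of $\kappa$ embeds into the kernel of $\loc_p$ on $H^1_f(\Q,V)$.
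\item[(iii)] If $d=1$, then $\beta$ is an isomorphism and $\widehat\bT\cong L[\![b]\!]$. In this case $\kappa$ is \'etale at $x$ if and only if $\loc_p\neq0$ on $H^1_f(\Q,V)$.
\end{enumerate}
\end{Corollary}
\begin{proof}
Since $\bT$ has dimension one, $t\ge1$, with equality exactly when $\bT$ is regular. At a smooth point, $\kappa$ is \'etale exactly when $d\kappa\ne0$. Everything else is Theorem \ref{thm:main}.
\end{proof}

\begin{Corollary}\label{cor:small}
Suppose that $p\in\{3,5,7\}$ and that $N$ is a power of $p$. Then $\beta$ is an isomorphism and $\cE$ is \'etale over the weight space at $x$, whatever the slope of $f$.
\end{Corollary}
\begin{proof}
An odd irreducible two-dimensional mod $p$ representation unramified outside $p$ has a twist arising from a cuspform of level one and weight at most $p+1$ (\cite{Kha}). There is no such cuspform for $p\le7$. So the residual constituents of $V$ are powers of the mod $p$ cyclotomic character.

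The field $\Q(\zeta_p)$ is totally complex, has class number one and has a single prime above $p$. Hence $H^2(\Z[\zeta_p,1/p],\mu_p)=0$, and so $H^2(G,\mathbf F_p(i))=0$ for all $i$. By d\'evissage, $H^2(G,V)=0$. Poitou--Tate duality then shows that $\loc_p$ is injective on $H^1(G,V)$. As $H^1_f(\Q_p,V)$ is a line, $d\le1$. Corollary \ref{cor:geom} concludes the proof.
\end{proof}

\end{document}
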